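\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\texttt{dist}}
\newcommand{\mst}{\texttt{mst}}

\title{A Tight Lower Bound for Light $(5+\eps)$-Spanners\\ in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Solomon [STOC '23] proved that $n$-node graphs have $(1+\eps)(2k-1)$-spanners of lightness $O(\eps^{-1}n^{1/k})$. Bodwin and Flics showed that some dependence on $\eps$ is needed when $\eps$ is polynomially small, and left open what the right dependence is.

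We determine it for $k=3$. For every fixed $0<\eps<2/5$, and more generally for $(\log n)^{-1/10}\le\eps<2/5$, there are graphs on which every spanner of stretch $5(1+\eps)$ has lightness
$$\Omega\left(\eps^{-1}n^{1/3}\right).$$
The implicit constant is absolute and the result is unconditional, so the Le--Solomon bound is optimal in both $n$ and $\eps$. The proof constructs graphs of girth $8$, with the largest possible number of edges up to a constant factor, whose nodes can be merged into arbitrarily large clusters without creating a $4$-cycle.

The same theorem for any constant $k\ge4$ would require either a new case of the girth conjecture or an improvement of the $\Omega(n^{6/5})$ lower bound on the size of graphs of girth greater than $8$.
\end{abstract}

\section{Introduction}

This paper is about the total edge weight that a subgraph needs in order to approximate the distances of a weighted graph. All graphs are undirected, edge weights are positive, and logarithms are in base $2$.

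\begin{definition}[Spanners \cite{PS89} and Lightness]
A subgraph $H$ of a connected graph $G$ is a \emph{$t$-spanner} if $\dist_H(u,v)\le t\cdot\dist_G(u,v)$ for all nodes $u,v$ of $G$. Its \emph{lightness} is
$$\ell(H\mid G):=\frac{w(H)}{w(\mst(G))},$$
where $\mst(G)$ is a minimum spanning tree of $G$.
\end{definition}

If we only count edges, the situation is classical. Let $\gamma(n,2k)$ be the largest number of edges in an $n$-node graph of girth greater than $2k$. The worst-case size of a $(2k-1)$-spanner is $\gamma(n,2k)=O(n^{1+1/k})$ \cite{ADDJS93}. The \emph{girth conjecture} of Erd\H{o}s \cite{Erdos64} asserts that $\gamma(n,2k)=\Theta(n^{1+1/k})$. Among constant $k$ it is known only for $k\in\{1,2,3,5\}$ \cite{Tits59,Benson66,Wenger91}; see \cite{BL26} for a recent account.

For lightness, a sequence of papers \cite{ADDJS93,CDNS92,ENS15,CW18,LS23,Bodwin25} has led to the following bound. It pays a factor $1+\eps$ in stretch and a factor $\eps^{-1}$ in weight.

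\begin{theorem}[Le and Solomon \cite{LS23}]\label{thm:ls}
For all positive integers $n,k$ and all $0<\eps<1$, every $n$-node graph has a $(1+\eps)(2k-1)$-spanner of lightness
$$O\left(\eps^{-1}\cdot\frac{\gamma(n,2k)}{n}\right)\le O\left(\eps^{-1}n^{1/k}\right).$$
\end{theorem}

The closest earlier work on lower bounds is by Bodwin and Flics \cite{BF24}. For constant $k\ge2$, assuming the girth conjecture for $k-1$, they proved a lower bound of $\Omega(\eps^{-1/k}n^{1/k})$ at the single scale $\eps=\Theta(n^{-1/(2k-1)})$. They pointed to two possible improvements: covering other values of $\eps$, and raising $\eps^{-1/k}$ to $\eps^{-1}$. The problem of closing this gap is also posed in \cite{Bodwin25}. Their bound says nothing when $\eps$ is a constant, which is the usual setting for spanners. There the lower bound has remained $\Omega(n^{1/k})$, with no dependence on $\eps$ at all.

We obtain both improvements together for $k=3$.

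\begin{theorem}[Main Result]\label{thm:main}
There are absolute constants $c>0$ and $n_0$ with the following property. For all $n\ge n_0$ and all $(\log n)^{-1/10}\le\eps<2/5$, there is an $n$-node weighted graph $G$ in which every spanner $H$ of stretch $5(1+\eps)$ satisfies
$$\ell(H\mid G)\ge c\cdot\eps^{-1}n^{1/3}.$$
\end{theorem}

Combined with Theorem~\ref{thm:ls}, this determines the optimal lightness for every fixed stretch strictly between $5$ and $7$.

\begin{corollary}
For every real $5<t<7$ and all $n$ sufficiently large in terms of $t$, the worst-case lightness needed by a $t$-spanner of an $n$-node graph is
$$\Theta\left(\frac{n^{1/3}}{t-5}\right),$$
with implicit constants independent of $t$.
\end{corollary}

We do not obtain a tight bound when $\eps$ is much smaller than $(\log n)^{-1/10}$. For that range, a second and much simpler construction extends the bound of \cite{BF24} from one scale to all larger scales.

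\begin{theorem}\label{thm:small}
For all sufficiently large $n$ and all $n^{-1/5}\le\eps<2/5$, there is an $n$-node weighted graph in which every spanner of stretch $5(1+\eps)$ has lightness $\Omega(\eps^{-1/3}n^{1/3})$.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
Range of $\eps$ & Lightness & Citation\\
\hline
$0<\eps<1$ & $O(\eps^{-11/3}n^{1/3})$ & \cite{CW18}\\
$0<\eps<1$ & $O(\eps^{-1}n^{1/3})$ & \cite{LS23,Bodwin25}\\
\hline\hline
$0\le\eps<2/5$ & $\Omega(n^{1/3})$ & graphs of girth $8$ \cite{Tits59,Benson66}\\
$\eps=\Theta(n^{-1/5})$ & $\Omega(\eps^{-1/3}n^{1/3})$ & \cite{BF24}\\
$n^{-1/5}\le\eps<2/5$ & $\Omega(\eps^{-1/3}n^{1/3})$ & Theorem~\ref{thm:small}\\
$(\log n)^{-1/10}\le\eps<2/5$ & $\Omega(\eps^{-1}n^{1/3})$ & Theorem~\ref{thm:main} (tight)
\end{tabular}
\caption{Upper and lower bounds for spanners of stretch $5(1+\eps)$.}
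\end{table}

\subsection{Consequences for Weighted Girth}

The \emph{weighted girth} of a graph is the minimum, over its cycles, of the weight of the cycle divided by the weight of its heaviest edge. Elkin, Neiman, and Solomon \cite{ENS15} introduced this notion and showed that a graph of weighted girth greater than $t+1$ is its own only $t$-spanner. They conjectured that, for each integer value of the weighted girth, lightness is maximized by an unweighted graph.

Bodwin and Flics observed that the conjecture fails for non-integral values, using values that tend to an even integer as $n$ grows. Our construction measures the failure for \emph{fixed} values.

\begin{corollary}\label{cor:girth}
For every real $6<g\le7$ and all $n$ sufficiently large in terms of $g$, the supremum of the lightness of $n$-node graphs of weighted girth at least $g$ is $\Theta(n^{1/3}/(g-6))$, with absolute implicit constants.
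\end{corollary}

Unweighted graphs of girth at least $g$ have lightness only $O(n^{1/3})$, so the advantage of weights is unbounded as $g$ approaches $6$. The conjecture for integral values is not addressed here.

\subsection{Limitations for Larger Stretch and Technical Overview}

Theorem~\ref{thm:main} treats the largest $k$ that can be settled without progress on the Tur\'an problem for short cycles.

\begin{proposition}\label{prop:limit}
Fix $k\ge4$. Suppose that for every sufficiently small fixed $\eps>0$ and all large $n$, some $n$-node graph requires lightness $c\,\eps^{-1}n^{1/k}$ at stretch $(1+\eps)(2k-1)$, where $c>0$ does not depend on $\eps$. Then
$$\gamma(n,2k)=\Omega(n^{1+1/k})\qquad\text{and}\qquad\gamma(n,2k-2)=\omega(n^{1+1/k}).$$
\end{proposition}

The first conclusion is the barrier identified in \cite{BF24}, and it is an open case of the girth conjecture unless $k=5$. For $k=5$, the second conclusion would improve the best known bound $\gamma(n,8)=\Omega(n^{6/5})$, which comes from generalized hexagons.

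We now outline the proof of Theorem~\ref{thm:main}. Take a bipartite graph of girth $8$ with about $q^3$ nodes and degree about $q$. Group its nodes into clusters of size $s\approx1/\eps$, and connect each cluster by edges of weight about $\eps$. This makes the minimum spanning tree $s$ times cheaper. If contracting the clusters creates no cycle of length $2$ or $4$, then a spanner still needs every original edge, and the lightness is about $sq$.

Bodwin and Flics work in the opposite direction: they start from a graph of girth $6$ and split its nodes at random. This suffices at their scale of $\eps$, but it does not produce a girth-$8$ graph of extremal density. Random merging does not work either. One expects each edge to lie in about $s^4$ new $4$-cycles, and random deletion would then cost more than the factor $s$ that we hope to gain.

Our clusters also create these $4$-cycles, but in a form that can be destroyed at a cost \emph{independent of $s$}. Each edge will have a \emph{level} in $\F_q^*$, and the clusters will be invariant under rescaling the levels. As a result, every new $4$-cycle forces the ratio of two levels to lie in a list of $s^{O(1)}$ forbidden values. Choosing which levels to keep is then an independent set problem in a Cayley graph of $\F_q^*$. We show that the forbidden values split into a constant number of sequences without short multiplicative relations. For each sequence the Cayley graph has no short odd cycles, and it has polynomial growth because the group is abelian. These two properties give an independent set of density $1/4$, however large the degree is.

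Several ingredients are borrowed. The girth-$8$ graph is Wenger's \cite{Wenger91}, in the point-line form described by Conlon \cite{Conlon21}. The independent set is found by ball growing \cite{Awerbuch85}, whose use for graphs without short odd cycles is classical \cite{MS85}. Two related clustering problems have been studied in extremal graph theory. Axenovich and Martin \cite{AM22} and Byrne, Tait, and Timmons \cite{BTT23} consider graphs without a given cycle whose quotient is \emph{complete}. Work on minimal Ramsey graphs \cite{BBL20,BLes22} packs several triangle-free point-line geometries on one point set so that no $4$-cycle arises. That amounts to merging one side of a disjoint union of girth-$8$ graphs. We need to merge both sides of a single graph of extremal density.

\section{The Tight Lower Bound}

\subsection{From Clusters to Lightness}

\begin{definition}[Admissible Clustered Graphs]
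A \emph{clustered graph} is a bipartite graph $\Gamma$ together with a partition of each side into \emph{clusters}. Its \emph{quotient} is the multigraph obtained by contracting each cluster to a node. It is \emph{admissible} if $\Gamma$ has girth at least $8$ and the quotient has no parallel edges and no $4$-cycles.
\end{definition}

\begin{lemma}\label{lem:reduce}
Suppose that an admissible clustered graph $\Gamma$ has at most $n$ nodes and has $h$ clusters. Then for every $0<\eps<2/5$ there is an $n$-node weighted graph $G$ in which every spanner of stretch $5(1+\eps)$ has lightness at least
$$\frac{|E(\Gamma)|}{h+10\eps n}.$$
If $\eps\le1/10$, then $G$ has weighted girth at least $6+10\eps$.
\end{lemma}
\begin{proof}
Add isolated nodes to one cluster until there are $n$ nodes. Give the edges of $\Gamma$ weight $1$, and add a spanning star with edges of weight $10\eps$ inside each cluster. If the result is disconnected, connect it with bridges of weight $1$. This is $G$. The stars and $h-1$ edges of weight $1$ form a spanning tree, so $w(\mst(G))\le h+10\eps n$.

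A cycle of $G$ uses no bridge and cannot consist of star edges alone. Its $\Gamma$-edges therefore form a nonempty closed trail in the quotient. The quotient is bipartite with girth at least $6$, so this trail has either $6$ edges or at least $8$. In the first case the cycle also uses a star edge, since $\Gamma$ has no $6$-cycle. Hence every cycle has weight at least $\min\{8,6+10\eps\}$, which gives the claim about weighted girth.

It also follows that a detour around an edge of $\Gamma$ has length at least $\min\{7,5+10\eps\}>5(1+\eps)$. So the spanner contains every edge of $\Gamma$.
\end{proof}

The rest of this section proves the following unweighted statement.

\begin{theorem}\label{thm:cluster}
Let $s$ and $q$ be powers of $3$, with $s$ larger than an absolute constant and $q\ge2^{s^9}$. There is an admissible clustered graph with at most $2q^3$ nodes, at most $2q^3/s$ clusters, and $\Omega(q^4)$ edges. The implicit constant is absolute.
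\end{theorem}

Fix such $s$ and $q$. The notation $o(\cdot)$ refers to $s\to\infty$, uniformly in $q$. Put
$$F:=\F_q,\qquad K:=s^8,\qquad P(x):=(x,x^2).$$
Note that $2^{O(K\log s)}=o(q)$. We call $P(F)$ \emph{the parabola}, and we write $\hat z$ for the first coordinate of $z\in F^2$.

Fix an additive surjection $\psi:F\to I$ onto an $\F_3$-vector space $I$ of size $s$, and let $F_i:=\psi^{-1}(i)$. Each $F_i$ has $q/s$ elements. We use the Schwartz--Zippel lemma in the following form: a nonzero polynomial of degree $D$, evaluated at independent uniform elements of sets of size at least $q/s$, vanishes with probability at most $Ds/q$.

\subsection{Shifts and Classes}

The clusters on one side of the graph will be built from $s$ \emph{shifts} $u_i\in F^2$. Given the shifts, let
$$\Delta:=\{u_i-u_j: i,j\in I\},$$
and let $\mathcal L$ be the set of lines in $F^2$ that contain at least two points of $\Delta$. Thus $0\in\Delta=-\Delta$, $|\Delta|\le s^2$, and $|\mathcal L|\le s^4$. Property (U1) below makes every $L\in\mathcal L$ non-vertical, and we write $L=\{(t,\mu_Lt+\nu_L):t\in F\}$.

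\begin{lemma}\label{lem:shifts}
There are shifts $u_i\in F_i\times F$, for $i\in I$, with the following properties.
\begin{itemize}
\item[(U1)] The vector $0$ and the $s(s-1)$ vectors $u_i-u_j$ with $i\ne j$ have distinct first coordinates.
\item[(U2)] No line contains four points of $\Delta$.
\item[(U3)] The polynomials $D_L:=(2X-\mu_L)^2+4\nu_L$, over the lines $L\in\mathcal L$ with $\nu_L\ne0$, are pairwise coprime. Moreover $\nu_L+\hat d^{\,2}\ne0$ for each such line and each $d\in\Delta$.
\item[(U4)] The elements $\mu_L-\hat d$, over all pairs $(L,d)$ with $L\in\mathcal L$, $\nu_L=0$ and $d\in L\cap\Delta$, are distinct.
\end{itemize}
\end{lemma}
\begin{proof}
Choose the $u_i$ independently and uniformly. The vectors listed in (U1) are linear combinations of the $u_i$ with distinct coefficient vectors in $\F_3^I$. For two of them, equality of first coordinates is a nontrivial linear equation. For three whose coefficient vectors are not collinear in $\F_3^I$, collinearity in $F^2$ is a nontrivial quadratic equation. With probability $1-O(s^7/q)$, none of these equations holds. This gives (U1). It also gives (U2), because a line of $\F_3^I$ has only three points.

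Now multiply all second coordinates by some $\lambda\in F^*$. This preserves (U1) and (U2), and replaces $(\mu_L,\nu_L)$ by $(\lambda\mu_L,\lambda\nu_L)$. Write $\lambda=\theta^2$ in the algebraic closure. The roots of the rescaled $D_L$ satisfy $2X=\theta^2\mu_L\pm2\theta\sqrt{-\nu_L}$. So a common root for distinct lines $L,L'$ requires
$$\theta(\mu_L-\mu_{L'})=\pm2\sqrt{-\nu_L}\pm2\sqrt{-\nu_{L'}}.$$
If the slopes are equal, this forces $\nu_L=\nu_{L'}$, which is impossible. Otherwise it excludes at most four values of $\lambda$. Each inequality in the second part of (U3) excludes at most one value. In (U4), pairs on the same line give distinct elements by (U1). Different lines through the origin have different slopes, so each remaining inequality excludes at most one value. In total $O(s^8)<q-1$ values are excluded, and we take any other $\lambda$.
\end{proof}

Fix these shifts. The clusters on the other side will be built from \emph{classes}. A class is a set $C\subseteq F$ with exactly one element in each $F_i$. In a \emph{random class}, these elements are independent and uniform.

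\begin{definition}[Regular Classes]
A class $C$ is \emph{regular} if it has the following properties.
\begin{itemize}
\item[(R1)] The points $P(x)+d$, for $(x,d)\in C\times\Delta$, have distinct first coordinates. Such a point lies on the parabola only if $d=0$.
\item[(R2)] The differences $x-x'$, over ordered pairs of distinct elements of $C$, are distinct.
\item[(R3)] Let $x_1,\dots,x_4\in C$ and $d,d'\in\Delta$, and suppose that
$$v:=P(x_1)-P(x_2)+d,\qquad v':=P(x_4)-P(x_3)+d'$$
are nonzero and parallel. Then one of the following holds: (i) $v'=-v$; (ii) $v'=v$ and $x_1=x_4$; (iii) $x_1=x_2$, $x_3=x_4$ and $d=d'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
A random class is regular with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Regard the $s$ elements of the class as variables. We show that any failure makes one of $O(s^8)$ nonzero polynomials of degree at most $3$ vanish. The failure probability is then $O(s^9/q)$.

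For (R2) and the first part of (R1), the polynomials are linear; here we use (U1). For the second part of (R1), let $d=(\alpha,\beta)\ne0$, so that $\alpha\ne0$. Then $P(x)+d$ lies on the parabola exactly when $2\alpha x+\alpha^2=\beta$.

For (R3), fix $d,d'$ and the variables that play the roles of $x_1,\dots,x_4$, and consider the polynomial $\det(v,v')$.
\begin{itemize}
\item Suppose $x_1=x_2$ and $x_3=x_4$. If $d,d'$ are nonzero and parallel, then $0,d,-d,d'$ are collinear. By (U2) we have $d'=\pm d$, so (i) or (iii) holds.
\item Suppose $x_1=x_2$ and $x_3\ne x_4$. We may assume $v=d\ne0$, and then $x_4^2$ has coefficient $\hat d\ne0$. The case $x_1\ne x_2$, $x_3=x_4$ is symmetric.
\item Suppose $x_1\ne x_2$ and $x_3\ne x_4$. The cubic part is $(x_1-x_2)(x_4-x_3)(x_3+x_4-x_1-x_2)$, which is nonzero unless $\{x_1,x_2\}=\{x_3,x_4\}$. In that event $v'=\pm v+z$ for a constant vector $z$, with the plus sign when $x_1=x_4$. If $z\ne0$, then $\det(v,v')=\det(v,z)$ is a nonzero polynomial. If $z=0$, then (i) or (ii) holds.\qedhere
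\end{itemize}
\end{proof}

\subsection{Lower Bound Construction}

Let $C_1,\dots,C_m$ be independent random classes, where $m:=q/s$. We need two kinds of forbidden ratios. The first kind depends on a single field element.

\begin{definition}\label{def:element}
For $x\in F$, let $S(x)$ be the set of all $\eta\in F^*$ such that
$$P(x)-P(x')+d=\eta\,\bigl(P(x)-P(x')+d'\bigr)\ne0$$
for some $x'\in F\setminus\{x\}$ and some distinct $d,d'\in\Delta$.
\end{definition}

The second kind depends on how one class meets the others.

\begin{definition}[Conflicts]\label{def:conflict}
A \emph{conflict} for a regular class $C$ is a tuple $(A,A',x,x')$, with $A,A'\in P(C)+\Delta$ and distinct $x,x'\in F$, such that
$$A-P(x)=\eta\,\bigl(A'-P(x')\bigr)\ne0$$
for some $\eta\in F^*$. We call $\eta$ its \emph{ratio}. Its \emph{reverse} $(A',A,x',x)$ is a conflict of ratio $\eta^{-1}$. A class \emph{triggers} the conflict if it contains $x$ and $x'$. For regular $C_j$, let $S_j$ be the set of ratios of the conflicts for $C_j$ that are triggered by some $C_l$ with $l\ne j$.
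\end{definition}

A set $B\subseteq F^*$ \emph{avoids} $S$ if $y'/y\notin S$ for all $y,y'\in B$, including $y=y'$.

\begin{mdframed}
\textbf{The clustered graph $\Gamma$.}
\begin{itemize}
\item Call $x\in F$ \emph{active} if $x\in C_j$ for exactly one index $j$, and that class is regular.
\item For each regular $C_j$, let $B_j$ be a largest subset of $F^*$ that avoids $\{-1\}\cup S_j$. For each active $x\in C_j$, let $B(x)$ be a largest subset of $B_j$ that avoids $S(x)$.
\item The \emph{left nodes} are the pairs $(x,a)$ with $x$ active and $a\in F^2$. The \emph{right nodes} are the pairs $(y,b)\in F^*\times F^2$. We call $y$ the \emph{level}.
\item Join $(x,a)$ to $(y,\,a+yP(x))$ for every $y\in B(x)$.
\item The \emph{left clusters} are the nonempty sets
$$U(j,a):=\{(x,a): x\in C_j\text{ is active}\},\qquad 1\le j\le m,\ a\in F^2.$$
\item The \emph{right clusters} are the sets
$$V(y,z):=\{(y,\,y(z+u_i)): i\in I\},\qquad y\in F^*,\ z\in F_0\times F.$$
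\end{itemize}
\end{mdframed}

The right clusters do form a partition: each $p\in F^2$ has a unique expression $z+u_i$ with $z\in F_0\times F$, namely the one with $i=\psi(\hat p)$. Each side has at most $q^3$ nodes and at most $q^3/s$ clusters. We next show that $\Gamma$ is always admissible. After that we show that the sets $B(x)$ are usually large.

\subsection{Cycle Analysis}

\begin{lemma}\label{lem:admissible}
For every outcome of the classes, $\Gamma$ is admissible.
\end{lemma}
\begin{proof}
Identify the left node $(x,a)$ with the line $\{(y,a+yP(x)):y\in F\}$ in $F^3$, whose direction is $(1,x,x^2)$. Then $\Gamma$ is a subgraph of a point-line incidence graph, so it has no $4$-cycle. A $6$-cycle would be a triangle, whose sides have three distinct and linearly dependent directions. The Vandermonde determinant rules this out.

Two distinct edges between $U(j,a)$ and $V(y,z)$ would give distinct $x,x'\in C_j$ with $P(x)-P(x')\in\Delta$. This contradicts (R1).

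Now suppose that the quotient has a $4$-cycle, on left clusters $U(j,a)\ne U(l,a')$ and right clusters $V(y,z)\ne V(y',z')$. Its four edges come from active elements $x_1,x_4\in C_j$ and $x_2,x_3\in C_l$, and they give equations
\begin{equation}\label{eq:four}
\begin{aligned}
a+yP(x_1)&=y(z+u_{i_1}),&\qquad a'+yP(x_2)&=y(z+u_{i_2}),\\
a+y'P(x_4)&=y'(z'+u_{i_4}),&\qquad a'+y'P(x_3)&=y'(z'+u_{i_3}).
\end{aligned}
\end{equation}
Also $y\in B(x_1)\cap B(x_2)$ and $y'\in B(x_3)\cap B(x_4)$, so $y,y'\in B_j\cap B_l$. Put
$$d:=u_{i_2}-u_{i_1},\quad d':=u_{i_3}-u_{i_4},\quad v:=P(x_1)-P(x_2)+d,\quad v':=P(x_4)-P(x_3)+d'.$$
Subtracting within each row of \eqref{eq:four} gives $a'-a=yv=y'v'$. If $a=a'$, then $v=0$, so $x_1=x_2$ by (R1). Since this element is active, $j=l$, and the two left clusters coincide. Therefore
$$v=\eta v'\ne0,\qquad\text{where }\eta:=y'/y.$$
We will also use the fact that
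\begin{equation}\label{eq:notboth}
\eta=1\text{ and }x_1=x_4\text{ cannot both hold,}
\end{equation}
since otherwise the two right clusters would share the node $(y,a+yP(x_1))$. There are three cases.

\emph{Case 1: $j\ne l$, and $x_2\ne x_3$ or $x_1\ne x_4$.} By the symmetry between the left clusters, assume $x_2\ne x_3$. Then $(P(x_1)+d,\,P(x_4)+d',\,x_2,\,x_3)$ is a conflict for $C_j$ of ratio $\eta$, triggered by $C_l$. This is impossible, because $B_j$ avoids $S_j$.

\emph{Case 2: $j\ne l$, $x_1=x_4$ and $x_2=x_3$.} Here $x_1\ne x_2$, as active elements lie in only one class. By \eqref{eq:notboth} we have $\eta\ne1$, so $d\ne d'$. Hence $\eta\in S(x_1)$. This is impossible, because $y,y'\in B(x_1)$.

\emph{Case 3: $j=l$.} Apply (R3). Alternative (i) is impossible because $B_j$ avoids $-1$, and (ii) is excluded by \eqref{eq:notboth}. In (iii) we have $v=d=d'=v'\ne0$. So $y=y'$, and $i_1=i_4$ by (U1). The first column of \eqref{eq:four} now gives $P(x_1)-P(x_4)=z-z'$, and hence $\psi(x_1)=\psi(x_4)$. A class has one element in each $F_i$, so $x_1=x_4$. This contradicts \eqref{eq:notboth}.
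\end{proof}

\subsection{Avoiding the Forbidden Ratios}

The number of forbidden ratios grows with $s$. The following condition lets us avoid them while losing only an absolute constant factor.

\begin{definition}[Free Sequences]
A sequence $\eta_1,\dots,\eta_t\in F^*$ is \emph{free} if $t\le K$ and $\prod_r\eta_r^{e_r}\ne1$ for every nonzero $e\in\mathbb Z^t$ with $\sum_r|e_r|\le2K^2$. The sequence \emph{covers} the elements $\eta_r^{\pm1}$.
\end{definition}

\begin{lemma}\label{lem:ball}
If a free sequence covers $S$, then every $B\subseteq F^*$ has a subset of size at least $|B|/4$ that avoids $S$.
\end{lemma}
\begin{proof}
Form a graph on $B$ by joining two elements whose ratio is covered by the sequence. It has no loops, since no $\eta_r$ equals $1$. Pick a node, and let $N_\rho$ be the ball of radius $\rho$ around it. Because $F^*$ is abelian,
$$|N_{K^2}|\le(2K^2+1)^K<2^{K^2}.$$
So some $\rho<K^2$ satisfies $|N_{\rho+1}|\le2|N_\rho|$.

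An edge between two nodes of $N_\rho$ at the same distance from the center would give an odd closed walk of length less than $2K^2$. This walk gives a relation $\prod_r\eta_r^{e_r}=1$ with $\sum_r|e_r|<2K^2$ and $\sum_re_r$ odd, contradicting freeness. Hence $N_\rho$ induces a bipartite graph. Keep its larger side, delete all of $N_{\rho+1}$ from $B$, and repeat on what remains. The kept nodes are pairwise nonadjacent, and each round keeps at least a quarter of the nodes it deletes.
\end{proof}

We first treat the sets $S(x)$, using an algebraic argument.

\begin{lemma}\label{lem:element}
For all but $o(q)$ elements $x\in F$, the set $S(x)$ is covered by $12$ free sequences.
\end{lemma}
\begin{proof}
Let $\eta\in S(x)$ arise from $x',d,d'$ as in Definition~\ref{def:element}. Then $\eta\ne1$, so the point $P(x')-P(x)$ lies on the line $L\in\mathcal L$ through $d$ and $d'$. It is different from both $d$ and $d'$. With $t:=x'-x\ne0$, this point is $(t,t^2+2xt)$. Since $L$ is non-vertical, we get
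\begin{equation}\label{eq:quadratic}
t^2+(2x-\mu_L)t-\nu_L=0,\qquad\eta=\frac{\hat d-t}{\hat d'-t}.
\end{equation}
If $\nu_L=0$, then $t=\mu_L-2x$. By (U2), each line has at most six ordered pairs $(d,d')$, so it contributes at most $12$ ratios. Distribute $S(x)$ among $12$ sequences, each with at most one ratio from each line. Their lengths are at most $s^4\le K$.

Suppose that one of these sequences is not free. Take a relation, and swap $d$ with $d'$ wherever the exponent is negative. We obtain a nonempty set $M\subseteq\mathcal L$ and an equation
\begin{equation}\label{eq:relation}
\prod_{L\in M}(a_L-t_L)^{e_L}-\prod_{L\in M}(b_L-t_L)^{e_L}=0.
\end{equation}
Here the $e_L$ are positive with sum at most $2K^2$, the elements $a_L\ne b_L$ are first coordinates of points of $L\cap\Delta$, and $t_L$ is a nonzero root of the quadratic in \eqref{eq:quadratic}. There are at most $(12K^2+1)^{s^4}$ choices for the data $M,(a_L,b_L,e_L)_{L\in M}$. We will show that each choice accounts for at most $2^{s^4}\cdot2K^2$ values of $x$. The total is then $2^{O(s^4\log s)}=o(q)$.

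Fix the data and replace $x$ by an indeterminate $X$. If $\nu_L=0$, put $T_L:=\mu_L-2X$. Otherwise let $T_L$ be either root of $T^2+(2X-\mu_L)T-\nu_L$ in an algebraic closure of $F(X)$. Substitute $T_L$ for $t_L$ in the left side of \eqref{eq:relation}, and let $N$ be the product of the results over all choices of roots. This product is symmetric in each pair of roots, whose sum is $\mu_L-2X$ and whose product is $-\nu_L$. So $N$ is a polynomial in $X$ of degree at most $2^{s^4}\cdot2K^2$, and it vanishes at every $x$ for which \eqref{eq:relation} holds. It remains to show that $N\ne0$.

Each $T_L$ is transcendental over $F$, since $X$ is a rational function of it. So if $N=0$, then some choice of roots satisfies
\begin{equation}\label{eq:generic}
\prod_{L\in M}\left(\frac{a_L-T_L}{b_L-T_L}\right)^{e_L}=1.
\end{equation}
If $\nu_L=0$ for all $L\in M$, then the left side is a rational function of $X$. By (U4), its zeros $2X=\mu_L-a_L$ are not cancelled, which is a contradiction.

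Otherwise fix $L\in M$ with $\nu_L\ne0$. The discriminants of our quadratics are the polynomials in (U3). They are nonconstant, squarefree and pairwise coprime, so no nonempty product of them is a square in $F(X)$. Hence the field generated by the roots has an automorphism over $F(X)$ that sends $T_L$ to its conjugate $-\nu_L/T_L$ and fixes the roots belonging to all other lines. Divide \eqref{eq:generic} by its image under this automorphism. Dropping the subscript $L$, we get
$$\left(\frac{(a-T)(bT+\nu)}{(b-T)(aT+\nu)}\right)^{e}=1.$$
Since $T$ is transcendental, this is an identity of rational functions. But at $T=a$ the numerator is zero, while the denominator is $(b-a)(a^2+\nu)\ne0$ by (U3). This contradiction completes the proof.
\end{proof}

For the sets $S_j$ we use the randomness of the classes. This requires three counting facts.

\begin{lemma}\label{lem:count}
The conflicts $(A,A',x,x')$ for a regular class $C$ satisfy the following.
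\begin{itemize}
\item[(a)] Each $\eta\in F^*$ is the ratio of at most $2s^6$ conflicts.
\item[(b)] Each $x\in F$ is the third entry of at most $2s^6$ conflicts.
\item[(c)] At most $9s^{12}$ ordered pairs $(x,x')$ are the last two entries of more than one conflict.
\end{itemize}
\end{lemma}
\begin{proof}
There are at most $s^6$ pairs $(A,A')$. Write $A=(a,b)$ and $A'=(a',b')$.

(a) A conflict of ratio $\eta$ satisfies $x-\eta x'=a-\eta a'$ and $x^2-\eta x'^2=b-\eta b'$. If $\eta\ne1$, eliminating $x$ leaves a quadratic in $x'$ with leading coefficient $\eta^2-\eta\ne0$. If $\eta=1$, the equations determine $x-x'\ne0$ and then $x+x'$. Either way there are at most two solutions for each $(A,A')$.

(b) Given $A,A',x$, the point $P(x')$ lies on the line through $A'$ with direction $A-P(x)\ne0$. A line meets the parabola at most twice.

(c) The last two entries of a conflict with first entries $(A,A')$ are a zero of
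\begin{align*}
f(X,X')&:=\det\bigl(A-P(X),\,A'-P(X')\bigr)\\
&\phantom{:}=XX'(X'-X)+a'X^2-aX'^2-b'X+bX'+ab'-a'b.
\end{align*}
Take a different pair $(\tilde A,\tilde A')$, with first coordinates $\tilde a,\tilde a'$ and polynomial $\tilde f$. It suffices to show that at most nine pairs $(x,x')$ complete both $(A,A')$ and $(\tilde A,\tilde A')$ to conflicts.

By (R1) we have $(a,a')\ne(\tilde a,\tilde a')$. So the highest-degree part of $f-\tilde f$ is the nonzero form $(a'-\tilde a')X^2-(a-\tilde a)X'^2$. The highest-degree part of $h:=\gcd(f,\tilde f)$ divides both this form and $XX'(X'-X)$. A product of two of $X$, $X'$, $X'-X$ has a nonzero $XX'$ term, so $\deg h\le1$. Up to a scalar, $h$ is therefore $1$, $X-c$, $X'-c$ or $X'-X-c$ for some $c\in F$.

We claim that no pair completing both conflicts is a zero of $h$. If $h=X-c$, then the identity $f(c,X')=0$ forces $A=P(c)$, whereas a conflict needs $A\ne P(x)$. The case $h=X'-c$ is symmetric. The case $h=X'-X$ is covered by $x\ne x'$. Finally, suppose $h=X'-X-c$ with $c\ne0$. Comparing coefficients in the identity $f(X,X+c)=0$ gives, in turn,
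$$a'=a-c,\qquad b'=b+c^2-2ac,\qquad 2c(b-a^2)=0.$$
So $A$ and $A'$ lie on the parabola, and (R1) gives $a,a'\in C$. The same holds for $\tilde a,\tilde a'$. But then $a-a'=c=\tilde a-\tilde a'$ contradicts (R2).

The pairs in question are thus common zeros of the coprime polynomials $f/h$ and $\tilde f/h$. These have degree at most $3$, so B\'ezout's theorem leaves at most nine pairs.
\end{proof}

\begin{lemma}\label{lem:class}
For each $j$, with probability $1-o(1)$ the class $C_j$ is regular and $S_j$ is covered by one free sequence.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, we may condition on a regular value of $C_j$. All conflicts below are conflicts for $C_j$, and $l$ ranges over the other indices. Put $p:=s/q$. A fixed set of $r$ field elements is contained in $C_l$ with probability at most $p^r$.

We first show that, with probability $1-o(1)$, no class triggers two different conflicts that are not reverses of each other. Two such conflicts involve two, three or four field elements in total. With two elements, after a possible reversal they have the same last two entries, and Lemma~\ref{lem:count}(c) applies. With three elements, after possible reversals they have the same third entry. By Lemma~\ref{lem:count}(b) there are at most $2s^6q$ conflicts in all, and at most $2s^6$ with a given third entry. So the probability is at most
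$$m\left(9s^{12}p^2+4s^{12}q\,p^3+4s^{12}q^2p^4\right)=O(s^{15}/q)=o(1).$$

Fix an ordering of the conflicts. Let $\eta_l$ be the ratio of the first conflict triggered by $C_l$, and leave it undefined if there is none. By the previous paragraph, the defined $\eta_l$ cover $S_j$ with probability $1-o(1)$. These variables are independent, and Lemma~\ref{lem:count}(a) gives
$$\Pr[\eta_l=\eta]\le2s^6p^2=2K/q^2\qquad\text{for every }\eta\in F^*.$$
The expected number of defined $\eta_l$ is at most $mq\cdot2K/q^2=2K/s$. By Markov's inequality, at most $K$ are defined with probability at least $1-2/s$.

It remains to exclude relations. Consider one that involves $t\le K$ distinct indices, each with a nonzero exponent of absolute value at most $2K^2$. There are at most $q^t$ choices of indices and $(4K^2)^t$ choices of exponents. The relation has at most $2K^2q^{t-1}$ solutions in $(F^*)^t$, since fixing all but one coordinate leaves at most $2K^2$ values for the last. So the probability that some such relation holds is at most
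$$\sum_{t=1}^{K}q^t\,(4K^2)^t\cdot2K^2q^{t-1}\left(\frac{2K}{q^2}\right)^t=\frac{2K^2}{q}\sum_{t=1}^K(8K^3)^t=\frac{2^{O(K\log s)}}{q}=o(1).\qedhere$$
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Admissibility and the numbers of nodes and clusters have been established, so only the edges remain to be counted. Call $C_j$ \emph{good} if it satisfies the conclusion of Lemma~\ref{lem:class}.

For each of the $q$ pairs $(j,i)$, the element of $C_j\cap F_i$ lies in no other class with probability $(1-1/m)^{m-1}\ge1/e$. So the expected number of active elements in good classes is at least $(1/e-o(1))q$. Fix an outcome that attains this bound, and disregard the $o(q)$ exceptions of Lemma~\ref{lem:element}. At least $q/3$ elements remain.

Let $x\in C_j$ be one of them. A set containing exactly one element of each pair $\{y,-y\}\subseteq F^*$ avoids $-1$. Applying Lemma~\ref{lem:ball} to this set gives $|B_j|\ge(q-1)/8$. Twelve further applications, starting from $B_j$, give $|B(x)|\ge4^{-12}|B_j|$. Each pair $(x,y)$ with $y\in B(x)$ contributes $q^2$ edges, so
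$$|E(\Gamma)|\ge\frac q3\cdot\frac{q-1}{8\cdot4^{12}}\cdot q^2=\Omega(q^4).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the largest power of $3$ with $2q^3\le n$, and let $s$ be the smallest power of $3$ with $s\ge(\log n)^{1/10}$. Then $s^9=O((\log n)^{9/10})$, so Theorem~\ref{thm:cluster} applies when $n$ is large. Since $\eps\ge1/s$, the number of clusters is at most $n/s\le\eps n$. Lemma~\ref{lem:reduce} gives a lower bound of
$$\frac{\Omega(q^4)}{11\eps n}=\Omega\left(\eps^{-1}n^{1/3}\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
For the lower bound, use the graph above with $\eps=(g-6)/10$. It has weighted girth at least $g$ by Lemma~\ref{lem:reduce}. Conversely, a graph of weighted girth at least $g$ is its own only $5(1+\eps)$-spanner for this $\eps$, because $g>6+5\eps$. So Theorem~\ref{thm:ls} bounds its lightness.
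\end{proof}

\section{A Lower Bound for Smaller $\eps$}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $s:=\lceil1/(10\eps)\rceil$, and let $q$ be the largest power of $3$ with $2s^2q^3\le n$. For large $n$ we have $s\le n^{1/5}/9$, and hence $q>\frac13(n/2s^2)^{1/3}>n^{1/5}>s$.

In $\F_{q^2}$, choose $s$ distinct cosets $\Lambda_1,\dots,\Lambda_s$ of $\F_q^*$. Also choose $s$ distinct \emph{circles} $O_1,\dots,O_s$, each of the form $\{y:y^{q+1}=\beta\}$ with $\beta\in\F_q^*$. A circle has $q+1$ elements. It meets each affine $\F_q$-line at most twice, because the norm restricts to a polynomial of degree exactly $2$ on the line.

The left nodes are the triples $(x,a,j)$ with $x\in\bigcup_i\Lambda_i$, $a\in\F_{q^2}$ and $1\le j\le s$. The right nodes are the triples $(y,b,i)$ with $y\in\bigcup_jO_j$, $b\in\F_{q^2}$ and $1\le i\le s$. Join these two nodes when
$$x\in\Lambda_i,\qquad y\in O_j,\qquad a+b=xy.$$
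A cluster consists of the $s$ nodes on one side that agree in their first two entries. There are $2s^2q^3$ nodes, $2sq^3$ clusters, and $s^2q^2(q^2-1)$ edges.

The quotient has no parallel edges, since $x$ and $y$ determine $i$ and $j$. In the quotient, distinct neighbors of a node have distinct first entries. A $4$-cycle there would give $(x_1-x_2)(y_1-y_2)=0$ with both factors nonzero, so none exists. The graph itself therefore has no $4$-cycle either.

Along a $6$-cycle of the graph, the pair $(i,j)$ is constant. The cycle would give distinct $x_1,x_2,x_3\in\Lambda_i$ and distinct $y_1,y_2,y_3\in O_j$ with
$$(x_1-x_2)y_1+(x_2-x_3)y_2+(x_3-x_1)y_3=0.$$
After division by an element of $\Lambda_i$, the coefficients are nonzero elements of $\F_q$ with sum zero. So $y_1,y_2,y_3$ would be collinear, which is impossible. Hence the clustered graph is admissible.

Finally, $10\eps s\le5$ and $n<54s^2q^3$, so $10\eps n=O(sq^3)$. Lemma~\ref{lem:reduce} gives lightness $\Omega(sq)=\Omega((ns)^{1/3})=\Omega(\eps^{-1/3}n^{1/3})$.
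\end{proof}

\section{Proof of the Limitation for Larger Stretch}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The first conclusion follows as in \cite{BF24}: fix one value of $\eps$ and compare the assumed lower bound with Theorem~\ref{thm:ls}.

For the second, write $2k-1=\left(1+\frac{2}{2k-3}\right)(2k-3)$. Theorem~\ref{thm:ls} with parameter $k-1$ gives every $n$-node graph a $(2k-1)$-spanner of lightness $O(k\cdot\gamma(n,2k-2)/n)$. This is also a $(1+\eps)(2k-1)$-spanner for every $\eps>0$. So for every small fixed $\eps$,
$$\liminf_{n\to\infty}\frac{\gamma(n,2k-2)}{n^{1+1/k}}\ge\Omega\left(\frac{c}{k\eps}\right).$$
The left side does not depend on $\eps$, so it is infinite.
\end{proof}

\end{document}
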